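\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,enumitem}

\newcommand{\ba}{\backslash}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathrm{GF}(2)}
\newcommand{\si}{\operatorname{si}}
\newcommand{\Sp}[1]{\mathbf{S#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Binary matroids with no prism-minor]
{A short proof of the Mayhew--Royle theorem on binary matroids with no
prism-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $R_{17}$ be the binary matroid consisting of $\AG(4,2)$ and one
point at infinity. Mayhew and Royle showed by computer search that the
internally $4$-connected binary matroids with no $M(K_5\ba e)$-minor are
minors of $R_{17}^*$. We give a short proof by hand of their full
theorem, including its five sporadic $3$-connected matroids.
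\end{abstract}

\maketitle

\section{Introduction}

One of the oldest excluded-minor theorems for graphs is Dirac's
description~\cite{Dir63} of the $3$-connected graphs without two
disjoint cycles. These are the $3$-connected graphs with no minor
isomorphic to the triangular prism, the planar dual of $K_5\ba e$.
For binary matroids, Oxley~\cite{Oxl87} solved the corresponding problem
for the $4$-wheel, which has one edge fewer, and Mayhew and
Royle~\cite{MR12} dealt with the prism itself. This article gives a new
proof of their theorem.

We call $M^*(K_5\ba e)$ the \emph{prism}, and say that a matroid is
\emph{prism-free} if it has no such minor. To construct $R_{17}$, start
with $\AG(3,2)\oplus U_{1,1}$, and add the third point of each of the
eight lines through the coloop.

\begin{theorem}[Mayhew and Royle~\cite{MR12}]
\label{main}
The following hold for every prism-free binary matroid $M$.
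\begin{enumerate}[label={\rm (\roman*)}]
\item If $M$ is internally $4$-connected, then $r(M)\leq 5$ and $R_{17}$
has a minor isomorphic to $M$.
\item Suppose that $M$ is $3$-connected but not internally
$4$-connected. If some internally $4$-connected minor of $M$ has six or
more elements and is none of $M(K_4)$, $F_7$, $F_7^*$, $M(K_{3,3})$, then
$M$ is isomorphic to one of the matroids $\Sp1,\ldots,\Sp5$ in
Table~{\rm\ref{tab}}.
\end{enumerate}
\end{theorem}

The original proof combines the chain theorem of Chun, Mayhew, and
Oxley~\cite{CMO11} with a computer search that reaches rank~$8$.
Kingan and Lemos~\cite{KL14} gave a second proof, as a consequence of a
decomposition theorem (see also~\cite{Kin14}). They use Oxley's theorem
and their own Strong Splitter Theorem to reduce the search to tables of
single-element extensions and coextensions, whose entries are sorted into
isomorphism classes and tested for minors.

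We replace these searches with a parity argument. A binary coextension is
given by a $\{0,1\}$-valued function on the ground set, and it contains a
prism if the triangles of some $4$-wheel are alternately even and odd. On
a rank-$4$ matroid containing $M(K_5)$ or $M^*(K_{3,3})$, avoiding the
prism forces the function to be affine except at one element
(Lemma~\ref{five}). This explains where $R_{17}$ comes from, and handles
all its relevant restrictions at once. Applying the same lemma to two
functions, and then to three, disposes of the higher ranks in
Section~\ref{secsplit}. In Section~\ref{secround} we find the required
$M(K_5)$- or $M^*(K_{3,3})$-minor. That section follows the route through
$P_9$ taken by Kingan and Lemos, and uses a lemma of Mayhew, Royle, and
Whittle~\cite{MRW10}, for which we include a proof.

Beyond elementary facts from~\cite{Oxl11}, we need only three classical
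theorems.

\begin{theorem}[The Splitter Theorem, Seymour~\cite{Sey80}]
\label{splitter}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, where
$|E(N)|\geq 4$ and $N$ is not a wheel or a whirl. Then there is a sequence
of $3$-connected matroids, starting with a copy of $N$ and ending with
$M$, in which each term is a single-element extension or coextension of
its predecessor.
\end{theorem}

\begin{theorem}[Tutte~\cite{Tut59}]
\label{tutte}
A binary matroid with no minor isomorphic to $F_7$, $F_7^*$, $M^*(K_5)$,
or $M^*(K_{3,3})$ is graphic.
\end{theorem}

\begin{theorem}[Dirac~\cite{Dir63}]
\label{dirac}
A simple $3$-connected graph with no prism-minor is a wheel, $K_5$, or
$K_5\ba e$, or is obtained from $K_{3,n}$, for some $n\geq 3$, by adding at
most three edges within a class of size three.
\end{theorem}

\section{Describing the matroids}

From now on all matroids are binary, and a simple matroid is identified
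with a set of non-zero vectors, or \emph{points}. We write
$\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$. A $3$-connected matroid $M$ is
\emph{internally $4$-connected} if $\lambda_M(X)\geq 3$ whenever $X$ and its
complement both have at least four elements. Throughout, $V=\F^4$.

Represent $\AG(3,2)$ by the odd-weight vectors $v$ of $V$. Then $R_{17}$
consists of $(0,1)$ and the sixteen vectors $(v,0)$ and $(v,1)$, so it is
$\AG(4,2)$ with one point at infinity. Hence a simple rank-$5$ matroid is a
restriction of $R_{17}$ if some linear functional equals $1$ on all but at
most one of its elements. Contracting a point of $\AG(4,2)$ gives
$\PG(3,2)$, so every simple matroid of rank at most $4$ is a minor of
$R_{17}$.

\subsection{Round matroids}

A \emph{grid} is a $3\times 3$ array $(p_{ij})$ of points of $V$ in which
$p_{11},p_{12},p_{21},p_{22}$ form a basis, and every row and column sums to
zero. It represents $M^*(K_{3,3})$, and its triangles are its rows and
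columns. Transposition, and all permutations of rows or columns, are
induced by linear maps. The six points outside the grid are the sums of
its six transversals. They form two disjoint lines, and each of them is
equivalent, under these symmetries, to
\[
q=p_{11}+p_{22}+p_{33}=p_{12}+p_{21}=p_{13}+p_{31}.
\]

To represent $M(K_5)$, identify $V$ with the even subsets of
$\{1,\ldots,5\}$ and take the ten \emph{edges} $ij$. We call such a set of
points a $K_5$. Its complement is a $5$-circuit, and the linear functionals
restrict to the indicator functions of its edge cuts.

As usual, a set of points of $V$ is \emph{round} if it is not covered by two
planes. A rank-$4$ matroid is round if its simplification is. The
$4$-circuits in $V$ are exactly the complements of unions of two distinct
planes, so a set is round if and only if it meets every $4$-circuit. In
particular, the intersection of a round set with a plane never lies in a
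line.

\begin{lemma}
\label{round}
A set of points of $V$ is round if and only if it contains a grid or is
a~$K_5$.
\end{lemma}

\begin{proof}
The complement of a grid or a $K_5$ contains no $4$-circuit. Conversely,
let $R$ be the complement of a round set. If $R$ contains a $5$-circuit $C$,
then $R=C$, since any other point is the sum of three points of $C$. In this
case the round set is a $K_5$. Otherwise all circuits in $R$ are triangles,
and no two of them meet. So $R$ is a direct sum of triangles and coloops,
and lies in two disjoint lines. The complement of these lines is a grid.
\end{proof}

\subsection{The five sporadic matroids}

Table~\ref{tab} gives the definitions from~\cite{MR12}. Each integer stands
for the vector of its binary digits.

\begin{table}[htb]
\begin{tabular}{|c|l|}
\hline
$\Sp1$&$1,4,5,8,9,14,15,16,22,27,29$\\
$\Sp2$&$1,3,4,8,9,14,15,16,22,27,29$\\
$\Sp3$&$1,3,4,5,8,9,14,15,16,22,27,29$\\
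$\Sp4$&$1,2,4,8,15,16,32,42,44,49,56,63$\\
$\Sp5$&$1,2,3,4,5,8,9,14,15,16,22,27,29$\\
\hline
\end{tabular}
\medskip
\caption{The sporadic matroids.}
\label{tab}
\end{table}

We shall meet $\Sp4$ as the following subset of $V\times\F\times\F$, where
$s$ and $t$ are disjoint edges of $K_5$:
\begin{equation}
\label{s4}
\{(0,0,1),\,(0,1,0),\,(t,0,1),\,(s,1,0)\}\cup
\{(p,1,1): p\in K_5-\{s,t\}\}.
\end{equation}
To see that this is $\Sp4$, contract $1$ and $2$ by discarding the last two
digits. What remains is the complement of the $5$-circuit $\{5,6,7,9,13\}$,
and so is a $K_5$. On these ten elements, the units digit is the indicator of
$\{15,49,63\}$, and the sum of the twos and fours digits is the indicator of
$\{4,42,44\}$. These sets are edge-disjoint triangles of the $K_5$, say $345$
and $125$. Adding the cuts determined by $\{1,2\}$ and $\{3,4\}$,
respectively, gives the last two coordinates in~\eqref{s4}.

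A \emph{quad} is a four-element set $Q$ that is a circuit and a cocircuit. It
satisfies $\lambda(Q)=2$. Since $\{1,15,49,63\}$ is a quad, $\Sp4$ is not
internally $4$-connected.

\section{Lifting a round matroid}

Every prism we need will come from the next observation.

\begin{lemma}
\label{prism}
Let $T_1$ and $T_2$ be disjoint lines, and let $z_1,z_2,z_3$ be points outside
their span. Suppose that each sum $z_i+z_j$, with $i\neq j$, is the sum of a
point of $T_1$ and a point of $T_2$. Then these nine points form a prism.
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, write $z_i+z_j=u_k+v_k$ with $u_k\in T_1$ and
$v_k\in T_2$. The points $u_k$ sum to zero, so they are distinct, and likewise
for the $v_k$. The nine points have rank $5$, so their cycle space has
dimension $4$. It is therefore spanned by $T_1$, $T_2$, and the three sets
$\{z_i,z_j,u_k,v_k\}$, which are the faces of a prism.
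\end{proof}

\subsection{Rank five}

Consider a simple matroid in $V\times\F$ that contains $e=(0,1)$. Each other
element lies \emph{above} a point of $V$, namely its first coordinate. We
write $f$ for the last coordinate. Adding a linear functional of $V$ to $f$
does not change the matroid.

A \emph{wheel} consists of four \emph{spokes}, above a basis $s_1,\ldots,s_4$
of $V$, and four \emph{rim elements}, above the points $s_i+s_{i+1}$ (indices
modulo $4$). A triple of elements above a line is \emph{even} or \emph{odd}
according to the sum of $f$ on it. A wheel \emph{alternates} if its four such
triples are alternately even and odd. This property is unaffected by adding a
linear functional or a constant to $f$.

\emph{An alternating wheel forms a prism with $e$.} Indeed, we can make $f$
vanish on the spokes. Then $f=1$ on just two opposite rim elements, and
Lemma~\ref{prism} applies to the two even triples, these two elements, and $e$.

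Note that a wheel alternates if $f$ differs from a constant on it at exactly
two opposite rim elements, or at exactly two adjacent spokes. Any two edges of
$K_5$ are placed in one of these ways in some wheel. Hence:
\begin{itemize}
\item[$(*)$] if $f$ differs from a constant at exactly two of ten elements
lying above the ten edges of a $K_5$, then some wheel alternates.
\end{itemize}

\begin{lemma}
\label{five}
Let $M$ be a simple prism-free matroid of rank $5$, and suppose that $M/e$ is
round. Then some linear functional equals $1$ at $e$ and takes a constant value
$c$ on all but at most one of the other elements. If $M$ is cosimple, then
$c=1$, and $M$ is a restriction of $R_{17}$.
\end{lemma}

\begin{proof}
The last sentence follows from the rest, because the support of the functional
contains a cocircuit.

Take $e=(0,1)$, and let $P\subseteq V$ be the set of points of $M/e$. Let $G$ be
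a grid in $P$ if there is one. Otherwise let $G=P$, which is a $K_5$ by
Lemma~\ref{round}. Form $\hat G$ by choosing one element above each point of $G$.

We first show that, after adding a linear functional, $f$ is constant on
$\hat G$ with at most one exception. For this we use only the absence of
alternating wheels, so we are also free to add $1$ to $f$.

Suppose $G$ is a grid. The numbers of odd rows and of odd columns have the same
parity. If they differ, then up to transposition two rows are odd and two
columns are even, and these form an alternating wheel. So the numbers are equal,
and by adding $1$ we may assume that they are at most one. Changing at most one
value of $f$ now makes every row and column even, and such a function is linear.

Suppose $G$ is a $K_5$. Make $f$ vanish on the edges at vertex $5$, and let
$\Gamma$ be the graph on $\{1,2,3,4\}$ formed by the edges with $f=1$. Adding $1$
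and the cut at $5$ replaces $\Gamma$ by its complement. So we may assume that
$\Gamma$ has at most three edges and is not a triangle. By~$(*)$, it does not
have exactly two edges. It is not a path $12,23,34$, for then the wheel with hub
$5$ and rim $12,24,43,31$ would alternate. If it is a three-edge star, adding the
cut at its centre leaves a single edge with $f=1$. Otherwise it has at most one
edge already.

Thus we may assume that $f=c$ on all but at most one element of $\hat G$. Suppose
that $f\neq c$ at two elements $a,b\in E(M)-e$. Choose them so that $f=c$ on
$\hat G-a$. As $M$ is simple, they lie above distinct points $\bar a$ and
$\bar b$. If $G=P$ is a $K_5$, then substituting $a$ and $b$ into $\hat G$ gives an
alternating wheel by~$(*)$. So $G$ is a grid. Let $\ell$ be the line through
$\bar a$ and $\bar b$.

If $\ell$ misses two rows, then $\bar a=u+v$ and $\bar b=u'+v'$, where $u\neq u'$
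are in one of these rows and $v\neq v'$ are in the other. Then $a$ and $b$ are
opposite rim elements of a wheel whose other elements are in $\hat G-a$, and this
wheel alternates. The same applies to columns. So $\ell$ meets at least two rows
and two columns, and by symmetry $\ell=\{p_{12},p_{21},q\}$.

If $q\in\{\bar a,\bar b\}$, we may assume that $\{\bar a,\bar b\}=\{p_{12},q\}$.
Then $a$ and $b$ are adjacent spokes of an alternating wheel, with spokes above
$p_{12},q,p_{31},p_{32}$ and rim above $p_{21},p_{13},p_{33},p_{22}$.

We may therefore assume that $M$ contains $a=(p_{12},c+1)$, $b=(p_{21},c+1)$, and
$(p,c)$ for all $p\in G-p_{12}$. If $c=1$, add the linear functional that
vanishes on $p_{12},p_{21},p_{33}$ and equals $1$ on the rest of $G$. Then $M$
contains $(p_{33},1)$, $(p_{21},1)$, and $(p,0)$ for all $p\in G-p_{33}$. After
permuting rows and columns, this is the configuration with $c=0$. When $c=0$,
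apply Lemma~\ref{prism} to the lines
\[
\{e,(p_{21},0),(p_{21},1)\}\quad\text{and}\quad
\{(p_{31},0),(p_{32},0),(p_{33},0)\}
\]
and the points $(p_{12},1)$, $(p_{22},0)$, $(p_{13},0)$. Their pairwise sums are
$(p_{32},1)$, $(p_{21}+p_{31},1)$, and $(p_{21}+p_{33},0)$, so $M$ contains a
prism. This contradiction shows that $f$ is the required functional.
\end{proof}

\subsection{Rank six}

We say that a simple rank-$6$ matroid, represented in $V\times\F\times\F$, is in
\emph{normal form} if
\begin{enumerate}[label=(\alph*)]
\item it contains $x=(0,0,1)$ and $y=(0,1,0)$;
\item the set $P$ of non-zero first coordinates of its elements is round; and
\item there are points $s$ and $t$ of $V$ such that, for every element
$(p,\alpha,\beta)$ other than $x$ and $y$, we have $p=t$ if $\alpha=0$, and $p=s$
if $\beta=0$.
\end{enumerate}

\begin{lemma}
\label{six}
Let $M$ be a cosimple prism-free matroid in normal form. Then $P$ is a $K_5$, the
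points $s$ and $t$ are disjoint edges, and $M$ is the matroid $\Sp4$ displayed
in~\eqref{s4}.
\end{lemma}

\begin{proof}
Write $\hat p=(p,1,1)$, and let $Z=\{p\in V:\hat p\in E(M)\}$. Thus $Z$ contains
$P-\{s,t\}$. Again let $G$ be a grid in $P$ if there is one, and otherwise let
$G=P$. The support of $\alpha+\beta$ contains a cocircuit, so it is not $\{x,y\}$.
By symmetry we may assume that $a=(t,0,1)$ is an element.

For $u\in Z$, we contract $\hat u$ using the map
$(p,\alpha,\beta)\mapsto(p+\alpha u,\alpha+\beta)$, under which
\[
\hat p\mapsto(p+u,0),\qquad x\mapsto(0,1),\qquad y\mapsto(u,1),\qquad
a\mapsto(t,1).
\]
Suppose $Z$ contains $4$-circuits $C_1$ and $C_2$ with $C_1\cap C_2=\{u\}$ and
$t,t+u\notin C_1\cup C_2$. The sets $\{p+u:p\in C_i,\ p\neq u\}$ are then disjoint
lines that avoid the points $u$, $t$, and $t+u$. By Lemma~\ref{prism}, they form a
prism with $x$, $y$, and $a$ in $M/\hat u$. So there are no such circuits.

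It follows that \emph{$Z$ does not contain $G-t$, and does not contain
$G-\{t,t'\}$ if $t$ and $t'$ lie in a common triangle of $G$.} For if $G$ is a
grid, we may assume that $t=q$ or $(t,t')=(p_{13},p_{23})$, and take
\[
C_1=\{p_{33},p_{32},p_{11},p_{21}\},\qquad C_2=\{p_{33},p_{31},p_{12},p_{22}\}.
\]
If $G=P$ is a $K_5$, we may assume that $(t,t')=(35,13)$, and take
\[
C_1=\{12,23,34,14\},\qquad C_2=\{12,24,45,15\}.
\]

Consequently $s\neq t$ and $s\in G-Z$, so the only element with first coordinate
$s$ is $b=(s,1,0)$. The same argument, with $b$ in place of $a$, gives $t\in G-Z$.
Moreover, no triangle of $G$ contains both $s$ and $t$.

If $G$ is a grid, we may now assume that $t=p_{11}$ and $s=p_{22}$. Contract
$\hat p_{12}$. Then $\{x,a,\hat p_{13}\}$ and $\{y,b,\hat p_{32}\}$ become disjoint
lines spanning $\langle p_{11},p_{12},p_{22}\rangle\times\F$. The images of
$\hat p_{23},\hat p_{31},\hat p_{33}$ lie outside this span, and satisfy
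\[
\hat p_{23}+\hat p_{33}=a+y,\qquad \hat p_{31}+\hat p_{33}=x+b,\qquad
\hat p_{23}+\hat p_{31}=\hat p_{13}+\hat p_{32}.
\]
Lemma~\ref{prism} gives a contradiction.

So $P$ is a $K_5$, in which $s$ and $t$ are disjoint edges. Finally, $0\notin Z$.
Otherwise, contracting $\hat 0$ sends $x$, $a$, $b$ to $(0,1)$, $(t,1)$, $(s,1)$ and
each $\hat p$ to $(p,0)$, so $(*)$ yields a prism. Hence $E(M)$ is the
set~\eqref{s4}.
\end{proof}

\section{Applying the Splitter Theorem}
\label{secsplit}

\begin{theorem}
\label{lift}
Let $M$ be a $3$-connected prism-free matroid with an $M(K_5)$- or
$M^*(K_{3,3})$-minor. Then $M$ has rank $4$, or is a rank-$5$ restriction of
$R_{17}$, or is isomorphic to $\Sp4$.
\end{theorem}

\begin{proof}
If $r(M)=5$, then some $M/e$ is round, and Lemma~\ref{five} applies. Assume that
$r(M)\geq 6$. Take a sequence from $M(K_5)$ or $M^*(K_{3,3})$ to $M$ as in
Theorem~\ref{splitter}, and let $N$ be its first term of rank $6$. Then $N$ has
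elements $x$ and $y$ such that $N/x$ is $3$-connected and $N/\{x,y\}$ is round. In
particular, $x$ is in no triangle of $N$.

Apply Lemma~\ref{five} to $N/x$ with $e=y$, and to $\si(N/y)$ with $e=x$. Use the
resulting functionals, $\alpha$ and $\beta$, as the last two coordinates of $N$. The
constant for $\alpha$ is $1$. If the constant for $\beta$ is also $1$, then $N$ is in
normal form. Otherwise the support of $\beta$ consists of $x$ and at most one
parallel class of $N/y$. As $N$ is cosimple, this class has two elements, $(t,0,1)$
and $(t,1,1)$. The first is the one exception allowed for $\alpha$, so all elements
outside the support of $\beta$ have the form $(p,1,0)$. Now the change of coordinates
\[
(p,\alpha,\beta)\mapsto(p+\beta t,\ \alpha,\ \alpha+\beta)
\]
puts $N$ in normal form. In either case $N\cong\Sp4$, by Lemma~\ref{six}.

Represent $N$ by~\eqref{s4}, now writing $x$ and $y$ for the first two elements
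there. Suppose that $N$ has a successor $N'$ in the sequence.

If $N'$ is an extension, then $\si(N'/x)$ and $\si(N'/y)$ are cosimple, since they
have the simple, cosimple matroids $N/x$ and $N/y$ as spanning restrictions. So
Lemma~\ref{five} puts $N'$ in normal form. This contradicts Lemma~\ref{six}, as $N'$
has thirteen elements.

If $N'/z=N$, then $N'/\{x,y,z\}\cong M(K_5)$, so contracting any subset of
$\{x,y,z\}$ leaves a simple, cosimple matroid. Represent $x,y,z$ by unit vectors, and
the other elements by $(p,f_1(p),f_2(p),f_3(p))$ for $p\in K_5$. By
Lemma~\ref{five}, we may assume that $f_i=1$ except possibly at one edge $t_i$.
Contracting any one of $x,y,z$ gives a matroid in normal form. By Lemma~\ref{six},
the edges $t_1,t_2,t_3$ are pairwise disjoint, which is impossible in $K_5$. Hence
$M=N$.
\end{proof}

\section{Finding a round minor}
\label{secround}

The next lemma is from~\cite[Section~2.3]{MRW10}, where it is proved with blocking
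sequences. We use a standard uncrossing argument instead.

\begin{lemma}
\label{quad}
Let $Q$ be a quad of a $3$-connected matroid $N$ with at least eight elements. If an
internally $4$-connected matroid $M$ has an $N$-minor, then it has a minor isomorphic
to a $3$-connected single-element extension or coextension of $N$ in which $Q$ is not
a quad.
\end{lemma}

\begin{proof}
Choose a smallest minor $M'$ of $M$ with the following property: $M'$ has as a minor a
copy of $N$ such that $\lambda_{M'}(X)\geq 3$ whenever $X\cap E(N)=Q$. The matroid $M$
has this property, so $M'$ exists. Then $Q$ is not a quad of $M'$, and by duality we
may assume that it is not a cocircuit.

Write $N=M'/C\ba D$, with $D$ coindependent. As $Q$ is not a cocircuit of $M'/C$, some
$z\in D$ is not spanned by $E(N)-Q$ in $M'/C$. So $M'/C\ba(D-z)$ is the required
extension, unless $z$ is parallel in it to some $z'\in Q$.

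In that case $M'\ba z$ and $M'\ba z'$ both have copies of $N$ as minors, the second
with $z$ in place of $z'$. By minimality there are sets $X\supseteq Q$ and
$X'\supseteq(Q-z')\cup z$, both avoiding $E(N)-Q$, with $\lambda_{M'\ba z}(X)\leq 2$ and
$\lambda_{M'\ba z'}(X')\leq 2$. Deleting $z$ and $z'$ does not lower the rank of $M'$.
So submodularity of rank, applied to $X$ and $X'$ and to their complements in $M'\ba z$
and $M'\ba z'$, gives
\[
4\geq\lambda_{M'}(X\cup X')+\lambda_{M'\ba\{z,z'\}}(X\cap X')
\geq 3+\lambda_{N\ba z'}(Q-z')=5,
\]
a contradiction.
\end{proof}

\begin{lemma}
\label{start}
Let $M$ be an internally $4$-connected prism-free matroid with at least six elements.
Then $M$ has an $M^*(K_{3,3})$-minor, or is isomorphic to $M(K_4)$, $M(K_5)$,
$M(K_{3,3})$, $F_7$, or $F_7^*$.
\end{lemma}

\begin{proof}
Suppose that $M$ has no $M^*(K_{3,3})$-minor. It has no $M^*(K_5)$-minor either, since it
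is prism-free. If it also has no $F_7$- or $F_7^*$-minor, then by Theorem~\ref{tutte} it
is the cycle matroid of a graph listed in Theorem~\ref{dirac}. That graph must be $K_4$,
$K_5$, or $K_{3,3}$. Indeed, in $K_{3,n}$ with $n\geq 4$, the edges at two vertices of
degree three violate internal $4$-connectivity. Each remaining graph has at least eight
edges, and has a triangle meeting a triad; their union gives a violation.

Call a matroid \emph{bad} if both it and its dual have a prism or a grid as a minor. It
now suffices to show that every internally $4$-connected matroid $M$ with a proper $F_7$-
or $F_7^*$-minor is bad. In proving this we may dualize $M$ at will.

Regard $F_7^*$ as $\AG(3,2)\subseteq V$ with a point $o$ removed. Adding $o$ gives
$\AG(3,2)$, and adding a point at infinity gives the matroid $S_8$. Both are self-dual
and $3$-connected, and both have quads. Since $F_7$ has no simple extension of rank $3$,
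Theorem~\ref{splitter} shows that $M$ has one of them as a minor. If this is $\AG(3,2)$,
then by Lemma~\ref{quad} and duality we can add a point at infinity, so $M$ has an
$S_8$-minor in any case.

A quad of $S_8$ is an affine plane avoiding $o$. Its complement spans $o$, so it remains a
quad when $o$ is added. By Lemma~\ref{quad} and duality, we may therefore assume that $M$
has a minor consisting of $F_7^*$ and two points at infinity. The automorphisms of $F_7^*$
are $2$-transitive on the plane at infinity, so this minor is isomorphic to
\[
P_9=\{a,\ b,\ c,\ d,\ ab,\ bc,\ cd,\ ad,\ abc\}.
\]
Here $a,b,c,d$ is a basis, juxtaposition denotes addition, and $a$ and $c$ are the points at
infinity. The first eight points form a $4$-wheel, and $Q=\{b,ab,bc,abc\}$ is a quad. The
linear maps that fix $a,c,d$ and send $b$ into $Q$ preserve $P_9$, as does the exchange of
$a$ and $c$. The set $G=(P_9-b)\cup\{bd\}$ is a grid, since its complement consists of the
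lines $\{ac,abd,bcd\}$ and $\{b,acd,abcd\}$.

Let $N'$ be the minor supplied by Lemma~\ref{quad} for $P_9$ and $Q$. We show that $N'$ is
bad.

If $N'$ is an extension, then its new point is outside $Q$ and outside
$\langle a,c,d\rangle$. By symmetry it is $bd$. Then $N'$ contains $G$, and
$N'\ba abc\cong M(K_5\ba e)$. So $N'$ is bad.

Otherwise $N'$ consists of $(0,1)$ and the vectors $(p,f(p))$ for $p\in P_9$, where $f$ has
odd sum on $Q$. By adding linear functionals, we arrange in turn that $f(a)=f(c)=0$, that
$f=1$ at exactly one $z\in Q$, and that $f=1$ at no more than one $w\in\{d,ad,cd\}$. Such a
$w$ exists because $N'$ is cosimple. By symmetry, $(z,w)$ is $(b,d)$ or $(ab,cd)$.

In the first case, contracting $(d,1)$ gives $G$. Deleting $(abc,0)$ gives the $4$-wheel with
its hub split so that opposite spokes stay together, and this is $M(K_{3,3})$. In the second
case the wheel alternates, so $N'$ contains a prism. Contracting $(ab,1)$ gives
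\[
\{a,bc,abc\}\cup\{b,c,ab\}\cup\{d,ad,abcd\}.
\]
This is two copies of $M(K_4)$ sharing the triangle $\{a,bc,abc\}$, that is, $M(K_5\ba e)$.
So $N'$ is bad in both cases.
\end{proof}

\section{Completing the proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
(i) A $3$-connected binary matroid with fewer than six elements has at most three, and is a
minor of $M(K_4)$. The matroids $M(K_4)$, $F_7$, and $F_7^*$ are minors of $R_{17}$ because
they are simple of rank at most $4$. So is $M(K_{3,3})$, which is affine of rank $5$. In all
other cases, Lemma~\ref{start} allows us to apply Theorem~\ref{lift}. As $\Sp4$ is not
internally $4$-connected, (i) follows.

(ii) Lemma~\ref{start}, applied to the given minor, shows that $M$ has an $M(K_5)$- or
$M^*(K_{3,3})$-minor. By Theorem~\ref{lift}, we may assume that $r(M)\leq 5$. There is a
partition $(A,B)$ of $E(M)$ with $|A|,|B|\geq 4$ and $r(A)+r(B)=r(M)+2$. Both parts have rank
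at least $3$. If $r(M)=4$, then $M$ is round and is covered by two planes, which is absurd. So
$r(M)=5$, and we may assume that $r(A)=3$ and $r(B)=4$.

Choose $e$ so that $M/e$ is round. Then $B$ does not span $e$, or else $A-e$ and $B-e$ would
both have rank at most $3$ in $M/e$. Take coordinates in which $B$ spans $V\times\{0\}$ and
$e=(0,1)$. Then $A$ spans $K\times\F$ for some $2$-dimensional subspace $K$ of $V$. Let
$L=K-\{0\}$, and let $P\subseteq V$ be the round set of points of $M/e$.

By Lemma~\ref{five}, some functional $\varphi$ equals $1$ on all but at most one element of $M$.
Let $H=\{v\in V:\varphi(v,0)=0\}$, a $3$-dimensional subspace. As $P$ is round, there is a point
$t\in(P\cap H)-L$. It comes from an element $(t,0)$ of $B$, which must be the only element where
$\varphi$ vanishes.

The elements with last coordinate $1$ form a cocircuit contained in $A$, so they include at least
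three vectors of $K\times\{1\}$. Taking pairwise sums shows that $K\subseteq H$. Hence $A$ avoids
$K\times\{0\}$, and since $|A|\geq 4$, we have $A=K\times\{1\}$. Writing $W=V-H$, we conclude that
\[
E(M)=(K\times\{1\})\ \cup\ \big((\{t\}\cup(W-U))\times\{0\}\big)
\]
for some $U\subseteq W$.

The points missing from $P$ are those of $(t+L)\cup U$. Two points of $U$ with sum in $L$ would form
a $4$-circuit with two points of $t+L$, contrary to roundness. So $U$ has at most one point in each of
the two cosets of $K$ that make up $W$. The linear maps of $V$ preserving $K$ and $t$ are transitive on
$W$, and those that also fix a given point of $W$ are transitive on $L$. This leaves four
possibilities: $U$ is empty, a single point, a pair with sum $t$, or a pair with sum in $t+L$.

In the notation of Table~\ref{tab}, we may take $e=16$, $L=\{6,11,13\}$, and $t=1$. Then
$A=\{16,22,27,29\}$ and $W=\{2,3,4,5,8,9,14,15\}$. The four possibilities are represented by
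$U=\emptyset$, $\{2\}$, $\{2,3\}$, and $\{2,5\}$, and these give $\Sp5$, $\Sp3$, $\Sp1$, and $\Sp2$,
respectively.
\end{proof}

\end{document}
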